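# Levi potentials and the isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth potential on the plane is a Levi potential if every point lies on a solution of Newton's equation along which the potential is constant. Bolle, Mazzucchelli and Venturelli proved that a Levi potential is radial if it is analytic or if its critical set is totally path-disconnected. We give a short proof of both statements, whose only estimates are two applications of the Cauchy–Schwarz inequality and the planar isoperimetric inequality. It uses no parabolic equation and no structure theory of analytic sets.

## 1. Introduction

Let $U:\mathbb R^2\to\mathbb R$ be smooth. A *level orbit* is a maximal solution of $\ddot q=-\nabla U(q)$ along which $U$ is constant. We call $U$ a *Levi potential* if every point of the plane lies on a level orbit. In 2003 Mark Levi asked for a characterization of these potentials (see [BMV]). The best known results are the following three theorems of Bolle, Mazzucchelli and Venturelli [BMV].

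**Theorem A.** *A Levi potential whose critical set is totally path-disconnected has a unique critical point and is radial.*

**Theorem B.** *A real-analytic Levi potential is radial.*

**Theorem C.** *Every non-empty compact convex subset of $\mathbb R^2$ is the critical set of a Levi potential.*

### What is new

This paper gives a simpler proof of the rigidity theorems A and B, at full strength. The only earlier proof I know is that of [BMV]. It shows that the level curves move by inverse curvature flow, and then analyses that flow. The table lists its main steps and what replaces them here.

| Step | In [BMV] | Here |
|---|---|---|
| Regular level orbits avoid critical points | A curvature bound, obtained by comparing the Newtonian flow with inverse curvature flow | The chain rule (Lemma 1) |
| Regular level orbits are periodic | A dichotomy for positively curved open curves, the exclusion of spirals, and a non-existence theorem based on the equation $\partial_t a=a^2\partial_s^2a$ (compare [CD]) | Convexity, Cauchy–Schwarz and continuity of the period (Lemmas 2–4) |
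| The level curves are circles | The classification of ancient solutions, due to Risa and Sinestrari [RS] and reproved in [BMV] by a blow-up argument for $\int\log a$ | Cauchy–Schwarz and $L^2\ge4\pi A$ (Lemma 5) |
| The analytic case | Puiseux's theorem, a graph structure on level sets, and an infinite descent producing a strict extremum | Restriction of $U$ to straight lines |

The complete proof of Theorems A and B is in Sections 2–4. For completeness, Section 5 proves Theorem C by a condensed form of the construction in [BMV]. I claim no new idea there.

### Sources of the ideas

Identity (1) below comes from [BMV]. So do the ideas of differentiating a level orbit with respect to its initial point and of intersecting the nested convex sets. Lemma 2 is the classical local-to-global convexity argument of Tietze [T] and Nakajima. Lemma 3 is an instance of the length–area method [A, Chapter 4]. Proving radial symmetry by applying the Cauchy–Schwarz and isoperimetric inequalities to level curves goes back to Lions [L]; see also [S]. Monotonicity of the isoperimetric deficit is familiar for flows of inverse curvature type [LT, KWWW].

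### Tools

We use smooth dependence of solutions of ODEs on initial data, and Sard's theorem (almost every number is a regular value). We use the coarea formula only where $\nabla U\neq0$, so it is just Fubini's theorem in local coordinates.

We also use the following textbook facts. An *oval* is a smooth simple closed curve with nowhere vanishing curvature.

- A smooth curve embedded in the boundary of a planar convex set has total curvature at most $2\pi$.
- An oval bounds a convex region and has total curvature $2\pi$. Its length is at most $\pi$ times its diameter.
- The length $L$ and enclosed area $A$ of an oval satisfy $L^2\ge4\pi A$.
- If an oval of curvature $\kappa$ moves with outward normal speed $f$, then $L'=\int\kappa f\,ds$ and $A'=\int f\,ds$.

## 2. The regular level curves are ovals

In Sections 2–4, $U$ is a Levi potential, $R=\{\nabla U\ne0\}$, and $J$ is rotation by $\pi/2$. On $R$ define
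$$
N=\frac{\nabla U}{|\nabla U|},\qquad T=JN,\qquad \kappa=\frac{\nabla^2U(T,T)}{|\nabla U|}.
$$
A *leaf* is a connected component of a set $R\cap U^{-1}(c)$. It is a smooth embedded curve with unit tangent $T$ and curvature vector $-\kappa N$.

**Lemma 1.** *We have $\kappa>0$ on $R$, and the smooth function $v>0$ defined on $R$ by*
$$
|\nabla U|=v^2\kappa \tag{1}
$$
*is constant on each leaf. For $x\in R$, let $q_x$ be the solution of Newton's equation with $q_x(0)=x$ and $\dot q_x(0)=v(x)T(x)$. Then $q_x$ exists for all time, has constant speed, and has the leaf through $x$ as its image.*

*Proof.* Let $q$ be a level orbit with $q(0)=x\in R$. By conservation of energy it has a constant speed $v$, so it exists for all time. Since $\ddot q(0)\neq0$, we have $v>0$. Reversing time if necessary, $\dot q(0)=vT(x)$.

Differentiating the constant function $U(q(t))$ twice gives $\nabla^2U(\dot q,\dot q)=|\nabla U|^2$. This is (1), with the same $v$ at every regular point of the orbit. Hence $\kappa(x)>0$ and $q=q_x$.

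We now know that $U(q_x(t))=U(x)$ for all $x\in R$ and $t\in\mathbb R$. Differentiating in $x$ gives
$$
dU(q_x(t))\circ\partial_xq_x(t)=dU(x)\neq0 .
$$
So $q_x$ stays in $R$, and therefore in the leaf through $x$. It covers this leaf, because it moves with constant non-zero speed for all positive and negative times. ∎

In particular, every compact leaf is an oval with outward normal $N$.

**Lemma 2.** *Let $c$ be a regular value of $U$, and let $\Gamma\subset U^{-1}(c)$ be a leaf. Then $\int_\Gamma\kappa\,ds\le2\pi$. If $\Gamma$ is compact, then $U<c$ inside $\Gamma$.*

*Proof.* Each point of $\Gamma$ lies on the boundary of exactly one component $G$ of $\{U<c\}$. This component is locally constant along $\Gamma$, so $\Gamma\subset\partial G$ for a single $G$. It suffices to show that $G$ is convex. The curvature bound then follows, and if $\Gamma$ is compact, $G$ must be its inside.

Let $E$ be the set of pairs $(x,y)\in G\times G$ with $[x,y]\subset G$. It is open and non-empty. Suppose that $(x,y)\in G\times G$ is a limit of pairs in $E$, so that $U\le c$ on $[x,y]$.

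If $U(z)=c$ for some $z\in[x,y]$, then $z\in R$, and $z$ is an interior maximum of $U$ on the segment. The segment is then parallel to $T(z)$, and $\nabla^2U(T,T)\le0$ at $z$. This contradicts $\kappa>0$.

Thus $U<c$ on $[x,y]$, and $(x,y)\in E$. So $E$ is open and closed in the connected set $G\times G$, and $G$ is convex. ∎

**Lemma 3.** *For almost every $c$, all leaves in $U^{-1}(c)$ are compact.*

*Proof.* Put
$$
w(x)=\frac1{(2+|x|)\log(2+|x|)} .
$$
Then $w^2$ is integrable on $\mathbb R^2$. On the other hand, $\int_\Gamma w\,ds=\infty$ on every unbounded connected curve $\Gamma$, because $\int^\infty dr/(r\log r)=\infty$. The coarea formula gives
$$
\int_{\mathbb R}\left(\int_{R\cap U^{-1}(c)}\frac{w^2}{|\nabla U|}\,ds\right)dc=\int_Rw^2\,dx<\infty .
$$
By this and Sard's theorem, almost every $c$ is a regular value for which the inner integral is finite.

Let $\Gamma$ be a leaf at such a level. By (1) and Lemma 2, $\int_\Gamma|\nabla U|\,ds\le2\pi v^2$, where $v$ is the constant speed on $\Gamma$. By Cauchy–Schwarz,
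$$
\left(\int_\Gamma w\,ds\right)^2\le\int_\Gamma|\nabla U|\,ds\;\int_\Gamma\frac{w^2}{|\nabla U|}\,ds<\infty .
$$
So $\Gamma$ is bounded. Since $c$ is regular, $\Gamma$ is a component of the closed set $U^{-1}(c)$, and hence it is compact. ∎

**Lemma 4.** *Each component $\Omega$ of $R$ is the union of a smooth family of ovals $\Gamma_c=\Omega\cap U^{-1}(c)$, $a<c<b$, which move outward with normal speed $1/|\nabla U|$. Their lengths and enclosed areas satisfy*
$$
L'(c)=\frac{L}{v^2},\qquad A'(c)=\int_{\Gamma_c}\frac{ds}{|\nabla U|}. \tag{2}
$$

*Proof.* The local flow $\phi$ of $N/|\nabla U|$ on $R$ increases $U$ at unit rate. Given a compact leaf $\Gamma$ at level $c_0$, set $\Gamma_c=\phi_{c-c_0}(\Gamma)$. Here $c$ ranges over the open interval of all values for which $\phi_{c-c_0}$ is defined on the whole of $\Gamma$.

Each $\Gamma_c$ is a compact leaf. Their union is an open connected subset of $R$, which we call the *ring* of $\Gamma$. Every leaf in a ring generates that same ring, so two rings that meet are equal. Within a ring, (2) follows from the first variation formulas and (1).

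Since $U(\Omega)$ is a non-empty open interval, Lemma 3 gives a compact leaf in $\Omega$. Let $\Omega_0\subset\Omega$ be its ring. We must show that $\Omega_0=\Omega$.

Otherwise there is a smooth path $\xi:[0,1]\to\Omega$ with $\xi([0,1))\subset\Omega_0$ and $\xi(1)\notin\Omega_0$. By (2), for $r<1$,
$$
\frac d{dr}\log L\big(U(\xi(r))\big)=\frac{\langle\nabla U(\xi(r)),\xi'(r)\rangle}{v(\xi(r))^2}.
$$
The right side is continuous on $[0,1]$. Therefore the period $L/v$ of $q_{\xi(r)}$ has a finite positive limit as $r\to1$. By continuous dependence, $q_{\xi(1)}$ is periodic.

By Lemma 1, the leaf through $\xi(1)$ is then compact. Its ring is a neighbourhood of $\xi(1)$, so it meets $\Omega_0$ and hence equals $\Omega_0$. This contradicts $\xi(1)\notin\Omega_0$. ∎

Let $D_c$ be the open convex region inside $\Gamma_c$. Since the ovals move outward, $\overline{D_c}\subset D_{c'}$ for $c<c'$. Hence
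$$
\Omega=D\setminus H,\qquad\text{where}\quad D=\bigcup_cD_c,\qquad H=\bigcap_c\overline{D_c}.
$$
We call the non-empty compact convex set $H\subset D$ the *hole* of $\Omega$. Because $\Omega$ is a component of the open set $R$,
$$
\partial D\cup\partial H=\partial\Omega\quad\text{consists of critical points.} \tag{3}
$$

## 3. If the hole is a point, the ovals are circles

**Lemma 5.** *If the hole of $\Omega$ is a single point $p$, then every $\Gamma_c$ is a circle centred at $p$.*

*Proof.* By Cauchy–Schwarz, (1) and (2),
$$
L^2\le\int_{\Gamma_c}|\nabla U|\,ds\;\int_{\Gamma_c}\frac{ds}{|\nabla U|}=2\pi v^2A'. \tag{4}
$$
So the isoperimetric deficit $\delta=L^2-4\pi A\geq 0$ satisfies
$$
\delta'=\frac2{v^2}\left(L^2-2\pi v^2A'\right)\le0 .
$$
As $c\downarrow a$, the ovals shrink to $p$, so $L\to0$ and $\delta\to0$. A non-negative, non-increasing function that starts from $0$ vanishes identically. Thus $\delta'\equiv0$, and equality holds in (4).

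It follows that $|\nabla U|$ is constant on each $\Gamma_c$. By (1), so is $\kappa$. Hence $\Gamma_c$ is a circle, whose centre $z(c)$ and radius $r(c)$ depend smoothly on $c$. Its normal speed $r'+\langle z',N\rangle=1/|\nabla U|$ is constant along the circle, which forces $z'=0$. The circles are therefore concentric, and their centre is $p$. ∎

## 4. Proofs of the rigidity theorems

**Proof of Theorem A.** The hypothesis implies $R\ne\emptyset$. Let $\Omega=D\setminus H$ be a component of $R$. The boundary of the compact convex set $H$ is path-connected, and by (3) it consists of critical points. So $H$ is a single critical point $p$.

By Lemma 5, $D$ is either a round disc centred at $p$ or the whole plane. In the first case $\partial D$ would be a circle of critical points by (3), which is excluded. Hence $\Omega=\mathbb R^2\setminus\{p\}$. So $p$ is the only critical point, and $U$ is constant on every circle centred at $p$. ∎

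**Proof of Theorem B.** We may assume that $U$ is not constant. Take a compact leaf $\Gamma$, and let $G$ be its inside. Since $\nabla U$ points outward along $\Gamma$, the minimum $m$ of $U$ on $\overline G$ is smaller than $U|_\Gamma$. Let $M=G\cap U^{-1}(m)$, which is non-empty.

Every line that meets $M$ also meets $\Gamma$. On such a line, $U$ is a non-constant analytic function of one variable, so its derivative has isolated zeros. This has two consequences:

- $M$ contains no non-degenerate segment.
- There is an open segment $S\subset G\cap R$ with an endpoint in $M$, on which $U>m$.

Let $\Omega=\bigcup_c\Gamma_c$ be the component of $R$ containing $S$, and let $H$ be its hole. For every $c>m$ close enough to $m$, the oval $\Gamma_c$ meets $S$ and misses $\Gamma$. Hence $H\subset D_c\subset G$. If $c$ is also a regular value, Lemma 2 gives $m\le U<c$ on $H$.

By Sard's theorem we may let $c\downarrow m$ through regular values. This gives $H\subset M$. Since $H$ is convex and $M$ contains no segment, $H$ is a single point $p$.

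By Lemma 5, the angular derivative $\langle\nabla U(x),J(x-p)\rangle$ vanishes on the open set $\Omega$. It is analytic, so it vanishes everywhere. Thus $U$ is radial about $p$. ∎

**Remark.** In both theorems $U$ has the form used in [BMV], namely $U(x)=u(|x-p|^2)$ with $u$ smooth and non-decreasing on $[0,\infty)$. Indeed, $g(r)=u(r^2)$ is the restriction of $U$ to a line through $p$, so it is smooth and even. Then $u'(r^2)=\frac12\int_0^1g''(\lambda r)\,d\lambda$ is again smooth and even in $r$. By induction, all derivatives of $u$ extend continuously to $0$. Finally, $u'\ge0$ because $\nabla U$ points outward along every leaf.

## 5. Proof of Theorem C

This is the construction of [BMV]. If the given set $C$ is a point $p$, take $U=|x-p|^2$. Otherwise let $n(\theta)=(\cos\theta,\sin\theta)$, and let $h_0(\theta)=\max_{x\in C}\langle x,n(\theta)\rangle$ be the support function of $C$.

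As for any support function, $\mu=h_0+h_0''$ is a non-negative periodic measure. Its mass per period is $\int_0^{2\pi}h_0\,d\theta$. This is positive, because $h_0(\theta)+h_0(\theta+\pi)$ is the width of $C$ in direction $n(\theta)$.

For $t>0$, let $g_t(\theta)=(4\pi t)^{-1/2}e^{-\theta^2/4t}$, and put $h(t,\cdot)=e^t\,g_t*h_0$. Then $h$ is smooth, and
$$
\rho:=\partial_th=h+\partial_\theta^2h=e^t\,g_t*\mu>0 .
$$
As $t\to0$, $h\to h_0$ uniformly. As $t\to\infty$, $e^{-t}h$ tends uniformly to the positive mean of $h_0$.

The map $\Phi(t,\theta)=h\,n+(\partial_\theta h)\,Jn$ satisfies
$$
\partial_\theta\Phi=\rho\,Jn,\qquad\langle\partial_t\Phi,n\rangle=\rho . \tag{5}
$$
So $\Phi$ is a local diffeomorphism, and $\gamma_t=\Phi(t,\cdot)$ is an oval with outward normal $n$, curvature $1/\rho$ and support function $h(t,\cdot)$.

Since $h$ increases strictly from $h_0$ to $\infty$, all these ovals surround $C$, and each $x\notin C$ lies on exactly one of them, say $\gamma_{\tau(x)}$. The function $\tau$ is smooth outside $C$, and (5) gives $\nabla\tau=n/\rho$. Extend $\tau$ continuously by $0$ on $C$.

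Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi'>0$ on $(1,\infty)$. For each integer $k\ge1$, the function $\chi(k\tau)$ vanishes near $C$, so it is smooth on $\mathbb R^2$. Choose $\varepsilon_k>0$ so that $\varepsilon_k\chi(k\tau)$ has $C^k$ norm at most $2^{-k}$ on $\{|x|\le k\}$. Then
$$
U=\sum_{k\ge1}\varepsilon_k\,\chi(k\tau)
$$
is smooth, and $\nabla U=0$ on $C$. Outside $C$,
$$
\nabla U=\lambda(\tau)\,\frac n\rho,\qquad\text{where}\quad\lambda(t)=\sum_{k\ge1}k\,\varepsilon_k\,\chi'(kt)>0 .
$$
Thus the critical set is exactly $C$, and its points are constant level orbits.

A point moving along $\gamma_t$ with constant speed $\sqrt{\lambda(t)}$ has acceleration $-\lambda(t)\,n/\rho=-\nabla U$. So every $\gamma_t$ is traced by a level orbit, and $U$ is a Levi potential. ∎
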